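# An elementary proof of the Hairer–Quastel universality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hairer and Quastel that continuous one-dimensional growth models rescale to the Hopf–Cole solution of the KPZ equation. Both the weakly asymmetric and the intermediate disorder regimes are covered, with the original initial conditions, constants and Hölder topology. Regularity structures are replaced by Young's product estimate, the maximum principle and one corrector.

## 1 Introduction

Let $\xi$ be a space-time white noise on $\mathbb R\times S^1$, where $S^1=\mathbb R/2\pi\mathbb Z$. The equation of Kardar, Parisi and Zhang [KPZ86],
$$\partial_th=\partial_x^2h+\lambda(\partial_xh)^2+\xi,\qquad h(0)=h_0,$$
has no classical meaning. Its Hopf–Cole solution [BG97] is $h^{(\lambda)}_{\rm HC}=\lambda^{-1}\log Z$, where $Z$ solves the Itô equation
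$$\partial_tZ=\partial_x^2Z+\lambda Z\xi,\qquad Z(0)=e^{\lambda h_0}.\tag{1.1}$$
For $\lambda=0$, one takes the solution of the additive heat equation.

Hairer and Quastel [HQ18] proved that $h^{(\lambda)}_{\rm HC}$ describes the large scales of interfaces driven by a smooth Gaussian noise and an even nonlinearity $F(\partial_xh)$, when one of the two is weak. Their proof extends the theory of regularity structures [Hai14] by a symbol for the small parameter, constructs a renormalisation group, and develops a general bound on Feynman diagrams. The limit is then identified through the Wong–Zakai theorem of [HP15]. The extensions to other nonlinearities, smoothing mechanisms and noises in [HX19, KZ22, KWX24] also use regularity structures.

Shorter arguments are known in two neighbouring settings. For quadratic $F$, Gu and Tsai [GT19] use the Feynman–Kac formula. For Fourier-truncated models with an explicit invariant measure, Gubinelli and Perkowski [GP16] obtain convergence in law from energy solutions, and Yang [Yan20] uses the maximum principle to vary the initial condition. The general models of [HQ18] have neither a linearising transform nor a known invariant measure.

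We prove the two main theorems of [HQ18] by classical means. Fix a smooth, compactly supported $\rho\colon\mathbb R^2\to\mathbb R$ of integral one, even in $x$, and set
$$\rho_\varepsilon(t,x)=\varepsilon^{-3}\rho(\varepsilon^{-2}t,\varepsilon^{-1}x),\qquad \xi_\varepsilon=\rho_\varepsilon*\xi,\qquad C_0=\int_{\mathbb R^2}(\partial_xP^{\mathbb R}*\rho)^2 .$$
Here $P^{\mathbb R}$ is the heat kernel of the line. Let $\mu_0$ be the centred Gaussian law of variance $C_0$. The initial conditions $h_0^\varepsilon\in\mathcal C^1(S^1)$ may be random, and we assume that
$$\|h_0^\varepsilon-h_0\|_{\mathcal C^\eta}\to0\ \text{ in probability},\qquad \varepsilon^{1-\eta}\|\partial_xh_0^\varepsilon\|_\infty\ \text{ is bounded in probability}.\tag{1.2}$$
This is implied by the assumption $\|h_0^\varepsilon;h_0\|_{\gamma,\eta;\varepsilon}\to0$ of [HQ18], since that distance controls both quantities. Space-time Hölder spaces are always parabolic.

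### 1.1 Intermediate disorder scaling

When the noise is weak and $F$ vanishes to order $2p$ at the origin, the result reads as follows in rescaled variables.

**Theorem 1.1.** *Let $p\ge1$, and let $F\in\mathcal C^{6p+1}$ be even with $F^{(k)}(0)=0$ for $k<2p$. Set $a_k=F^{(2k)}(0)/(2k)!$ and*
$$\lambda=a_p\frac{C_0^{p-1}(2p)!}{2^p(p-1)!},\qquad C_\varepsilon=\sum_{k=p}^{3p-1}a_k\,\varepsilon^{-\frac{3p-1-k}{2p-1}}\,\frac{C_0^k(2k)!}{2^kk!}.$$
*Assume (1.2) with $\eta\in(\frac12-\frac1{12p},\frac12)$, and let*
$$\partial_th_\varepsilon=\partial_x^2h_\varepsilon+\varepsilon^{-\frac{3p-1}{2p-1}}F\big(\varepsilon^{\frac p{2p-1}}\partial_xh_\varepsilon\big)+\xi_\varepsilon,\qquad h_\varepsilon(0)=h_0^\varepsilon .$$
*There is a constant $c$ such that $h_\varepsilon-(C_\varepsilon+c)t\to h^{(\lambda)}_{\rm HC}$ in probability in $\mathcal C^\eta([0,T]\times S^1)$, for every $T>0$.*

### 1.2 Weakly asymmetric scaling

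The main result concerns a weak nonlinearity.

**Theorem 1.2.** *Let $F$ be an even polynomial of degree $2m$, and set $\lambda=\frac12\int F''d\mu_0$ and $\hat\lambda=\int Fd\mu_0$. Assume (1.2) with $\eta\in(\frac12-\frac1{4m},\frac12)$, and let*
$$\partial_th_\varepsilon=\partial_x^2h_\varepsilon+\varepsilon^{-1}F(\sqrt\varepsilon\,\partial_xh_\varepsilon)+\xi_\varepsilon,\qquad h_\varepsilon(0)=h_0^\varepsilon .$$
*There is a constant $c$, depending only on $F$ and $\rho$, such that $h_\varepsilon-(\varepsilon^{-1}\hat\lambda+c)t\to h^{(\lambda)}_{\rm HC}$ in probability in $\mathcal C^\eta([0,T]\times S^1)$, for every $T>0$.*

**Remark 1.3.** In both theorems $h_\varepsilon$ exists for all times. A contraction argument gives a local solution, continuous in $\mathcal C^1(S^1)$ and classical for $t>0$. Comparing it with its spatial translates gives $\|\partial_xh_\varepsilon(t)\|_\infty\le\|\partial_xh_0^\varepsilon\|_\infty+\int_0^t\|\partial_x\xi_\varepsilon(s)\|_\infty ds$.

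### 1.3 Standing conventions

We fix $T\ge1$ and take norms over $[0,T]\times S^1$ unless another time interval is specified. For $z=(t,x)$, set $|z|=|t|^{1/2}+|x|$. We write $\|g\|_\alpha$ for the Hölder norm, and $[g]_\alpha$ for the supremum over time of the *spatial* Hölder seminorm. A prime on a function of $(t,x)$ means $\partial_x$, and $P_t$ is the heat semigroup on $S^1$ or its kernel. Further,
$$L=\partial_t-\partial_x^2,\qquad \ell=\log(1/\varepsilon),\qquad\langle t\rangle=t+\varepsilon^2,\qquad \omega(z)=\frac{\varepsilon}{|z|+\varepsilon}.$$
Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\varepsilon$. We write $a\prec b$ if $\mathbf P(a>\varepsilon^{-\kappa}b)\to0$ for every $\kappa>0$.

We use classical linear parabolic theory, Kolmogorov's criterion and Itô calculus for (1.1) [Wal86]. We also use Wick's formula, the product formula and the equivalence of moments in a fixed Wiener chaos [Nua06]. The only other input is Mueller's theorem [Mue91]: almost surely, the solution of (1.1) started from $1$ is strictly positive everywhere.

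## 2 Methodology

We compare $h_\varepsilon$ with the solution $\tilde h$ of the quadratic equation whose noise is mollified in space only. Itô's formula applies to $\tilde h$, so its convergence is classical. As in [DD03, Hai13], we subtract two explicit terms from each solution, leaving remainders $u$ and $\tilde u$. There are two obstacles to comparing them.

1. The equation for $u$ contains a product $f_1u'$ of regularities $-\frac12$ and $\frac12$, just outside Young's range. Since the noise is smooth below scale $\varepsilon$, this costs only a logarithm. We therefore settle for a priori bounds that diverge like a very small power of $1/\varepsilon$. Gronwall's lemma would exponentiate them, but the maximum principle does not. It is then enough that the two equations agree up to *some* positive power of $\varepsilon$.

2. The equations do not agree at scale $\varepsilon$. A corrector removes the leading discrepancy. What remains is essentially a polynomial in the Gaussian field on a box not much larger than $\varepsilon$, and a crude variance bound replaces it by its mean. We never compute this mean. It converges because $u-\tilde u$ does not depend on the size of the box.

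Several ingredients are borrowed. Slowly diverging bounds are played against a polynomial rate by Debussche and Weber [DW18], for a Schrödinger equation. The resolvent equation in Proposition 4.2 is the one behind Zvonkin's transformation [FIR17]. It is combined with the maximum principle, within paracontrolled calculus, by Zhang, Zhu and Zhu [ZZZ22]; see also [GP17]. Estimating products through the heat semigroup is in the spirit of [BB16], and the corrector is a perturbed test function in the sense of [Eva89].

## 3 Construction of the expansion

### 3.1 A common framework

Both theorems follow from the next one. Let $\mathcal P_m$ be the space of even polynomials of degree at most $2m$.

**Theorem 3.1.** *Let $F_\varepsilon\to F$ in $\mathcal P_m$. Let $e_\varepsilon$ be locally Lipschitz with $|e_\varepsilon(a)|\lesssim\varepsilon^\beta(1+a^{2m})$ for some $\beta\in(0,\frac12]$. Assume (1.2) with $\eta\in(\frac12-\frac1{4m},\frac12)$, and let*
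$$Lh=\varepsilon^{-1}F_\varepsilon(\sqrt\varepsilon h')+e_\varepsilon(\sqrt\varepsilon h')+\xi_\varepsilon,\qquad h(0)=h_0^\varepsilon .\tag{3.1}$$
*Set $\lambda=\frac12\int F''d\mu_0$ and $\hat\lambda_\varepsilon=\int F_\varepsilon d\mu_0$. There is $c=c(F,\rho)$ such that $h-(\varepsilon^{-1}\hat\lambda_\varepsilon+c)t\to h^{(\lambda)}_{\rm HC}$ in probability in $\mathcal C^\eta$. Moreover, $\|h'\|_\infty\prec\varepsilon^{\eta-1}$.*

We work in this setting from now on. For $0<r\le1$, define the convolution operators
$$S_rg(t)=r^{-2}\int_0^{r^2}P_sg(t-s)\,ds,\qquad K_rg(t)=\int_0^{r^2}\Big(1-\frac s{r^2}\Big)P_sg(t-s)\,ds,$$
and put $S=S_1$, $K=K_1$. We use the same letters for their kernels. Averaging Duhamel's formula over its starting time gives
$$g=S_rg+K_rLg=S_rg+LK_rg.\tag{3.2}$$

### 3.2 The Gaussian fields

Let $X^0$ solve $LX^0=\xi$ on $\mathbb R\times S^1$, with stationary nonzero Fourier modes and with spatial mean zero at time $0$. It is locally $\mathcal C^\alpha$ for all $\alpha<\frac12$. Let $\varrho_\varepsilon(x)=\int\rho_\varepsilon(t,x)\,dt$, and set
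$$X=\rho_\varepsilon*X^0,\qquad\tilde X=\varrho_\varepsilon*_xX^0,\qquad\psi=\sqrt\varepsilon X',\qquad\tilde\psi=\sqrt\varepsilon\tilde X' .$$
Then $\|X-\tilde X\|_\eta\to0$ almost surely, and $(\psi,\tilde\psi)$ is a stationary Gaussian field.

**Lemma 3.2.** *Let $\gamma,\bar\gamma$ be any of the four covariances $z\mapsto\mathbf E\psi_1(z)\psi_2(0)$ with $\psi_i\in\{\psi,\tilde\psi\}$. They are even in $x$, and*
$$|\gamma(z)|\lesssim\omega(z),\qquad|\gamma(z+y)-\bar\gamma(z)|\lesssim\omega(z)^2/\omega(y)^2 .\tag{3.3}$$
*For a bounded function $\gamma_0$ on $\mathbb R^2$ that does not depend on $\varepsilon$,*
$$\gamma(\varepsilon^2t,\varepsilon x)=\gamma_0(t,x)+O\big(\varepsilon(1+|x|)\big).\tag{3.4}$$
*Finally,*
$$\mathbf E\psi^2=C_0-\frac\varepsilon{4\pi}+o(\varepsilon),\qquad\mathbf E\tilde\psi^2=\frac\varepsilon2\|\varrho_\varepsilon\|_{L^2}^2-\frac\varepsilon{4\pi}.\tag{3.5}$$

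*Proof.* By Fourier expansion, $\partial_xX^0$ has covariance $\Gamma(t,x)=\frac12P_{|t|}(x)-\frac1{4\pi}$. Hence $\gamma=\varepsilon\,\nu_\varepsilon*\Gamma$, where $\nu_\varepsilon$ is the parabolic rescaling of a compactly supported signed measure $\nu$ of mass one, even and smooth in $x$.

Set $\gamma_0=\nu*\frac12P^{\mathbb R}_{|\cdot|}$. For the pair $(\psi,\psi)$, its value at the origin is $C_0$. On $|x|\le4$, the difference $P_t-P_t^{\mathbb R}$ is bounded and tends to zero uniformly as $t\to0$. Scaling now gives $|\gamma|\lesssim1$, (3.4) and (3.5).

Boundedness proves the first bound of (3.3) for $|z|\lesssim\varepsilon$, and the second for $|z|\lesssim|y|+\varepsilon$. Away from the origin $\Gamma$ is smooth, with $|\Gamma|+|z||\Gamma'|+|z|^2|\partial_t\Gamma|\lesssim|z|^{-1}$. For the remaining $z$ this gives $|\gamma(z)|\lesssim\varepsilon/|z|$ and $|\gamma(z+y)-\bar\gamma(z)|\lesssim\varepsilon(|y|+\varepsilon)/|z|^2$. ∎

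### 3.3 The two remainders

Define
$$f_0=\varepsilon^{-1}\big(F_\varepsilon(\psi)-\mathbf EF_\varepsilon(\psi)\big),\qquad f_1=\varepsilon^{-1/2}F_\varepsilon'(\psi),\qquad f_2=\tfrac12F_\varepsilon''(\psi),$$
$$\lambda_\varepsilon=\mathbf Ef_2,\qquad Y=Kf_0,\qquad G=f_1Y'.$$
By (3.5), $\lambda_\varepsilon=\frac12\int F_\varepsilon''d\mu_0+O(\varepsilon)\to\lambda$. Define $\tilde f_0,\tilde f_1,\tilde Y,\tilde G$ in the same way from $\tilde\psi$ and the polynomial $a\mapsto\lambda_\varepsilon a^2$, and put
$$A=f_1-\tilde f_1,\qquad B=G-\tilde G .$$

Write $h=X+Y+u+\varepsilon^{-1}\mathbf EF_\varepsilon(\psi)\,t$. By (3.2) and Taylor's formula,
$$Lu=G+f_1u'+Sf_0+\sum_{j=2}^{2m}\frac{F_\varepsilon^{(j)}(\psi)}{j!}\,\varepsilon^{\frac j2-1}(Y'+u')^j+e_\varepsilon(\sqrt\varepsilon h').\tag{3.6}$$
Let $\tilde u$ solve
$$L\tilde u=\tilde G+\tilde f_1\tilde u'+S\tilde f_0+\lambda_\varepsilon(\tilde Y'+\tilde u')^2,\qquad\tilde u(0)=u(0).\tag{3.7}$$
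This solution is global, since the equation is linear in $e^{\lambda_\varepsilon\tilde u}$, or in $\tilde u$ if $\lambda_\varepsilon=0$. By (3.5), the function $\tilde h=\tilde X+\tilde Y+\tilde u-\lambda_\varepsilon t/4\pi$ solves
$$L\tilde h=\lambda_\varepsilon(\tilde h')^2-\tfrac12\lambda_\varepsilon\|\varrho_\varepsilon\|_{L^2}^2+\varrho_\varepsilon*_x\xi .\tag{3.8}$$

The next fact is classical for nonanticipating data [BC95, BG97]. Our data may depend on the noise, so we prove it in Appendix A.

**Proposition 3.3.** *If $\tilde h$ solves (3.8) and $\tilde h(0)\to h_0$ in probability in $\mathcal C^\eta(S^1)$, then $\tilde h\to h^{(\lambda)}_{\rm HC}$ in probability in $\mathcal C^\eta$.*

## 4 Analytic estimates

This section is deterministic. Let $M=\varepsilon^{-\kappa}$. We write $a\preceq b$ if $a\le M^Cb$ for an exponent $C$ that depends only on $m$ and $\eta$. Only finitely many such exponents occur. We take $\kappa>0$ small in terms of them and of $\beta$, and then take $\varepsilon$ so small that $M$ is much larger than $\ell$ and all implicit constants.

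Our substitute for the $\mathcal C^{-1/2}$ norm is
$$\|f\|_-=\sup_t\sup_{0\le\sigma\le T}\langle\sigma\rangle^{1/4}\|P_\sigma f(t)\|_\infty .$$
Note that $\sqrt\varepsilon\|f\|_\infty\le\|f\|_-\lesssim\|f\|_\infty$. We use the standard bounds
$$\|P_\sigma'g\|_\infty+\sigma^{1/4}[P_\sigma'g]_{1/2}\lesssim\min\big\{\sigma^{-1/2}\|P_{\sigma/2}g\|_\infty,\ \sigma^{(\alpha-1)/2}[g]_\alpha\big\},\qquad0<\alpha\le1 .\tag{4.1}$$
Integrating them in $\sigma$ gives
$$\begin{gathered}\|K_rf\|_\infty+r\|K_r'f\|_\infty+r^3\|S_r'f\|_\infty\lesssim r^{3/2}\|f\|_-,\\ \|K_r'g\|_\infty\lesssim r\|g\|_\infty,\qquad\|S_r'g\|_\infty\lesssim r^{-1/2}[g]_{1/2}.\end{gathered}\tag{4.2}$$
Using also $\|P_{s+\delta}-P_s\|_{L^1}\lesssim1\wedge(\delta/s)$, we get
$$|S_rg(z)-S_rg(\bar z)|\lesssim\big(1\wedge r^{-1}|z-\bar z|\big)\|g\|_\infty .\tag{4.3}$$
On the right of (4.2) and (4.3), the time interval extends $r^2$ further into the past.

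### 4.1 Products and linear stability

**Lemma 4.1.** *For functions $f,g$ on $S^1$ and $0\le\sigma\le T$,*
$$\|P_\sigma(fg)\|_\infty\lesssim\|f\|_-\big(\langle\sigma\rangle^{-1/4}\|g\|_\infty+\ell\,[g]_{1/2}\big).$$
*In particular, $\|fg\|_-\preceq\|f\|_-(\|g\|_\infty+[g]_{1/2})$.*

*Proof.* Differentiating $s\mapsto P_{\sigma-s}(P_sf\,P_sg)$ gives
$$P_\sigma(fg)=P_\sigma f\,P_\sigma g+2\int_0^\sigma P_{\sigma-s}(P_s'f\,P_s'g)\,ds .$$
By (4.1), the integrand is $\lesssim s^{-3/4}\langle s\rangle^{-1/4}\|f\|_-[g]_{1/2}$. Finally, $\int_0^Ts^{-3/4}\langle s\rangle^{-1/4}ds\lesssim\ell$. ∎

**Proposition 4.2.** *Let $d$ be a classical solution of $Ld=(f+g)d'+R$ on $[t_0,t_1]\subset[0,T]$, with $f,g,R$ Hölder continuous. If $\|f\|_-\le M$ and $\|g\|_\infty\preceq1$, then*
$$\|d\|_\infty-\|d(t_0)\|_\infty\preceq\|R\|_- .$$

*Proof.* Let $\mu=M^{12}$, and solve $(L+\mu)\chi=f\chi'+R$ with $\chi(t_0)=0$. The quantity $n=\|\chi'\|_\infty+\mu^{-1/4}[\chi']_{1/2}$ is finite. Duhamel's formula, (4.1) and Lemma 4.1 give
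$$\begin{aligned}n&\lesssim(Mn+\|R\|_-)\int_0^Te^{-\mu\sigma}\big(\sigma^{-1/2}+\mu^{-1/4}\sigma^{-3/4}\big)\big(\langle\sigma\rangle^{-1/4}+\ell\mu^{1/4}\big)d\sigma\\&\lesssim\ell M^{-3}(Mn+\|R\|_-).\end{aligned}$$
Hence $n\lesssim\|R\|_-$, and Duhamel's formula then gives $\|\chi\|_\infty\lesssim\|R\|_-$. Now apply the maximum principle to
$$L(d-\chi)=(f+g)(d-\chi)'+g\chi'+\mu\chi .\qquad∎$$

### 4.2 A priori bounds from rough initial conditions

**Proposition 4.3.** *Let $T_*\le T$, and let $u\in\mathcal C([0,T_*],\mathcal C^1)$ solve $Lu=G+fu'+H$. Assume that, on $[0,T_*]$,*
$$\|f\|_-,\ \|G\|_-,\ [u]_\eta,\ \varepsilon^{1-\eta}\|u'(0)\|_\infty\le M,\qquad|H|\le M\big(1+|u'|^2+\varepsilon^{m-1}|u'|^{2m}\big).$$
*Then, on the same interval, with $J(t)=u(t)-P_tu(0)$,*
$$n(t):=\|u'(t)\|_\infty+t^{1/4}[u'(t)]_{1/2}\preceq\langle t\rangle^{(\eta-1)/2},\qquad\|J\|_{1/2}\preceq1 .$$

*Proof.* Since $Lu$ is bounded and $u'(0)$ is continuous, $n$ is continuous, with $n(0)=\|u'(0)\|_\infty$. Let $t\le1$ and suppose that
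$$n(s)\le M^2\langle s\rangle^{(\eta-1)/2}\quad\text{for }s\le t.\tag{4.4}$$
The condition $\eta>\frac12-\frac1{4m}$ then gives
$$|H(s)|\preceq\langle s\rangle^{\eta-1}+\langle s\rangle^{m\eta-(m+1)/2}\lesssim\langle s\rangle^{-3/4}.$$
Together with Lemma 4.1, this yields
$$\|P_\sigma Lu(s)\|_\infty\preceq\langle s\rangle^{-1/2}\big(\langle\sigma\rangle^{-1/4}+s^{-1/4}\big).\tag{4.5}$$
Put $\sigma=t-s$. Using (4.1) and $s/\langle s\rangle\le t/\langle t\rangle$, we obtain
$$\begin{aligned}\|J'(t)\|_\infty+t^{1/4}[J'(t)]_{1/2}&\preceq\frac{t^{3/4}}{\langle t\rangle^{1/2}}\int_0^t\sigma^{-3/4}s^{-1/2}\big(\langle\sigma\rangle^{-1/4}+s^{-1/4}\big)ds\\&\preceq\langle t\rangle^{-1/4},\end{aligned}\tag{4.6}$$
because the integral is $\lesssim\ell t^{-1/2}$. Bounding $P_tu(0)$ by (4.1) with $\alpha=\eta$ and $\alpha=1$, we conclude that
$$\langle t\rangle^{(1-\eta)/2}n(t)\lesssim M+M^C\langle t\rangle^{(1-2\eta)/4}.$$
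This strictly improves (4.4) for $t\le\tau=M^{-C'}$, with $C'$ large enough. By continuity, (4.4)–(4.6) hold up to time $\tau\wedge T_*$.

On this interval, (4.5) also gives $\|J(t)-P_{t-s}J(s)\|_\infty\preceq(t-s)^{1/4}$ for $s<t$. Taking $s=0$ and interpolating with (4.6) gives $[J]_{1/2}\preceq1$. The bound for general $s$ then gives $\|J\|_{1/2}\preceq1$.

Finally, $n(\tau/2)\preceq1$, so $\|u'(\tau/2)\|_\infty\le\varepsilon^{\eta-1}$. We can therefore restart at $\tau/2$, and successively at each multiple of $\tau/2$. At these times both $u$ and $Pu(0)$ have Lipschitz constants $\preceq1$, and the number of restarts is $\preceq1$. The local bounds thus combine to give the claim. ∎

## 5 Bounds on the stochastic fields

### 5.1 Decay of correlations

For a centred stationary field $U$, let $|U|_a$ be the least constant such that
$$\mathbf E\Big(\int U\,d\nu\Big)^2\le|U|_a^2\iint\omega(z-\bar z)^a\,|\nu|(dz)\,|\nu|(d\bar z)$$
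for all finite signed measures $\nu$. This is a translation invariant seminorm, increasing in $a$.

We write $\diamond$ for the Wick product. Suppose that $U$ and $V$ lie in homogeneous chaoses, with covariances $O(\omega^a)$ and $O(\omega^b)$. Then
$$|U\diamond V|_{a+b}\lesssim1.\tag{5.1}$$
Indeed, $U\diamond V$ is the multiple Wiener integral of the tensor product of the two kernels, and symmetrisation contracts $L^2$.

**Lemma 5.1.** *One has*
$$\varepsilon|f_0|_2+\varepsilon|f_0-\tilde f_0|_3+\sqrt\varepsilon|f_1|_1+\sqrt\varepsilon|A|_2\lesssim1,\tag{5.2}$$
$$|Y'|_0+|Y'-\tilde Y'|_1+\sqrt\varepsilon|G|_1+\sqrt\varepsilon|B|_2\lesssim\ell .\tag{5.3}$$

*Proof.* For all fields except $G$ and $B$, we bound the covariance of each chaos component.

Expand $F_\varepsilon(\psi)$ in even Wick powers $\psi^{\diamond k}$, whose covariances are $O(\omega^k)$. The coefficient of $\psi^{\diamond2}$ is $\lambda_\varepsilon$. By (3.3), the covariances of $\psi-\tilde\psi$ and $\psi^{\diamond2}-\tilde\psi^{\diamond2}$ are $O(\omega^2)$ and $O(\omega^3)$. This gives (5.2).

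Since $|K'(z)|\lesssim|z|^{-2}$ and the parabolic dimension is three, $|K'|*|K'(-\cdot)|\lesssim|z|^{-1}$. For $a\in\{2,3\}$,
$$\varepsilon^{-2}\int_{|z-y|\lesssim1}|z-y|^{-1}\omega(y)^a\,dy\lesssim\ell\,\omega(z)^{a-2},$$
as one sees by splitting the integral at $|z-y|=(|z|+\varepsilon)/2$. This proves the bounds on $Y'$ and $Y'-\tilde Y'$.

By (5.1), the field $f_1\diamond Y'$ satisfies the bound claimed for $G$. Likewise,
$$f_1\diamond Y'-\tilde f_1\diamond\tilde Y'=A\diamond Y'+\tilde f_1\diamond(Y'-\tilde Y')$$
satisfies the bound claimed for $B$.

Let $\gamma,\tilde\gamma$ be the covariances of $\psi,\tilde\psi$. By the product formula, $\sqrt\varepsilon(G-f_1\diamond Y')$ is a linear combination, with bounded coefficients, of the fields
$$G_{ijk}(z)=\varepsilon^{-1}\int K'(y)\gamma(y)^i\;\psi(z)^{\diamond j}\diamond\psi(z-y)^{\diamond k}\,dy,$$
where $i\ge1$, $i+j$ is odd and $i+k$ is even. We use Minkowski's inequality together with
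$$\varepsilon^{-1}\int|K'|\,\omega\lesssim\ell,\qquad\int K'\gamma^i=0 .$$
The last identity holds by parity in $x$. There are four cases.

- If $j+k\ge3$, then $|G_{ijk}|_2\lesssim\ell$ by (5.1).
- If $(j,k)=(1,0)$, then $G_{ijk}=0$.
- If $(j,k)=(0,1)$ and $i\ge3$, replace $\psi(z-y)$ by $\psi(z-y)-\psi(z)$. By (3.3), $|\psi(\cdot-y)-\psi|_2\lesssim1/\omega(y)$, so again $|G_{ijk}|_2\lesssim\ell$.
- The last term is $G_{101}$. It has coefficient $4\lambda_\varepsilon^2$, and $|G_{101}|_1\lesssim\ell$.

For the quadratic equation only the last case occurs, with the same coefficient. The difference
$$G_{101}-\tilde G_{101}=\varepsilon^{-1}\big(K'(\gamma-\tilde\gamma)\big)*\psi+\varepsilon^{-1}(K'\tilde\gamma)*(\psi-\tilde\psi)$$
has seminorm $|\cdot|_2\lesssim\ell$. For the first summand, argue as in the third case, using $|\gamma-\tilde\gamma|\lesssim\omega^2$. For the second, use $|\psi-\tilde\psi|_2\lesssim1$. ∎

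### 5.2 Pathwise bounds

**Proposition 5.2.** *For any deterministic $r=r(\varepsilon)\in[\varepsilon,1]$,*
$$\|\psi\|_\infty+\|f_1\|_-+\|G\|_-+\|Y'\|_\infty+\|Y\|_{1/2}+\|Sf_0\|_\infty\prec1,\tag{5.4}$$
$$\|S(f_0-\tilde f_0)\|_\infty+\|Y-\tilde Y\|_\infty\prec\sqrt\varepsilon,\tag{5.5}$$
$$\|S_rA\|_-+\|S_rB\|_-+\|S_r(Y'-\tilde Y')\|_\infty\prec\sqrt{\varepsilon/r}.\tag{5.6}$$
*The bound (5.4) also holds with tildes.*

*Proof.* We have $\omega(t,x)^{a+b}\le\omega(t,0)^a\omega(0,x)^b$, and
$$\int P_\sigma(x)\,\omega(0,x)\,dx\lesssim\frac{\ell\varepsilon}{\langle\sigma\rangle^{1/2}},\qquad\int_0^{r^2}\omega(t,0)\,dt\lesssim\varepsilon r,\qquad\int_0^{2T}\omega(t,0)^2dt\lesssim\ell\varepsilon^2 .$$
Inserting these in the definition of $|U|_a$ gives, at each point,
$$\mathbf E(P_\sigma U)^2\lesssim\frac{\ell\varepsilon}{\langle\sigma\rangle^{1/2}}|U|_1^2,\qquad\mathbf E(P_\sigma S_rU)^2\lesssim\frac{\ell\varepsilon}{\langle\sigma\rangle^{1/2}}\,\frac\varepsilon r\,|U|_2^2,$$
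$$\mathbf E(S_rU)^2\lesssim\frac\varepsilon r|U|_1^2,\qquad\mathbf E(SU)^2+\mathbf E(KU)^2\lesssim\ell^2\varepsilon^a|U|_a^2\quad(a=2,3).$$
With Lemma 5.1, these are the pointwise $L^2$ versions of all the claims except the one on $\|Y\|_{1/2}$.

We pass to suprema as follows. Each field $V$ in question lies in a fixed finite sum of chaoses. Its $L^2$ increments are at most $\varepsilon^{-C}|z-\bar z|$, because this holds for $\psi,\tilde\psi$ and is preserved by products and convolutions. If $\|V(z)\|_{L^2}\le\delta$ with $\delta\ge\varepsilon$, its $L^q$ increments are therefore $\lesssim\delta(\varepsilon^{-C-1}|z-\bar z|)^\theta$, for all $q<\infty$ and $\theta\in(0,1)$. Kolmogorov's criterion bounds the $L^q$ norm of $\|V\|_\infty$ by a multiple of $\delta\varepsilon^{-(C+1)\theta}$, and $\theta$ is arbitrary. Since $\|P_\sigma f\|_\infty$ decreases in $\sigma$, the norm $\|\cdot\|_-$ requires only $\sigma=0$ and $O(\ell)$ dyadic values of $\sigma$.

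Finally, (5.2) and Young's convolution inequality in time give
$$\mathbf E|Y(t+\delta,x)-Y(t,x)|^2\lesssim\ell\int\|K(s+\delta,\cdot)-K(s,\cdot)\|_{L^1}^2\,ds\lesssim\ell\delta .$$
Together with $\mathbf E(Y')^2\lesssim\ell^2$ and Kolmogorov's criterion, this gives $\|Y\|_{1/2}\prec1$. The same argument applies to $\tilde Y$. ∎

By interpolation, $\|Y-\tilde Y\|_\eta\to0$ in probability. Since $\tilde u(0)=u(0)$, it follows that $\tilde h(0)\to h_0$. Thus Proposition 3.3 applies, and with (1.2) and (5.4) we obtain
$$\tilde h\to h^{(\lambda)}_{\rm HC}\ \text{ in probability in }\mathcal C^\eta,\qquad\|\tilde u\|_\eta+\varepsilon^{1-\eta}\|u'(0)\|_\infty\prec1 .\tag{5.7}$$

### 5.3 Local fields

All other fields are handled by one crude bound. For $y=(t,x)\in\mathbb R^2$, write $\varepsilon y=(\varepsilon^2t,\varepsilon x)$. A *local field of size $\Lambda$* is a sum of boundedly many terms
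$$U(z)=\int\prod_{i=1}^n\psi_i(z-\varepsilon y_i)\,\nu(dy_1\cdots dy_n),\qquad\int\Big(1+\sum_i|y_i|\Big)d|\nu|\lesssim\Lambda,$$
where $n$ is bounded, $\psi_i\in\{\psi,\tilde\psi\}$, and $\nu$ is a deterministic signed measure.

Sizes multiply under products. In the variable $y$, the operator $\varepsilon^{-1}K'_{\varepsilon N}$ has kernel $(1-t/N^2)\,\partial_xP^{\mathbb R}_t(x)$ on $0<t<N^2$. This kernel depends only on $N$, and for $N\ge1$ it multiplies sizes by $N^2$.

**Lemma 5.3.** *A local field of size $\Lambda\in[1,\varepsilon^{-1}]$ satisfies $\|U-\mathbf EU\|_-\prec\sqrt\varepsilon\,\Lambda$.*

*Proof.* In Wick's formula for the covariance of $U(z)$ and $U(0)$, every pairing links the two products at least once. Bound one such link using (3.3) and $\omega(z+\varepsilon y)\le(1+|y|)\omega(z)$, and bound all other pairs by a constant. This gives $|U-\mathbf EU|_1\lesssim\Lambda$. Conclude as in Proposition 5.2. ∎

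## 6 Renormalisation

Set $b=\tilde u'$, $v=Y'+b$ and $\tilde v=\tilde Y'+b$. Up to small terms, the error made by inserting $\tilde u$ into (3.6) is
$$R=B+Ab+f_2v^2-\lambda_\varepsilon\tilde v^2 .$$
We show that a small corrector turns $R$ into a constant.

### 6.1 The constant

Choose any deterministic $N\in[\varepsilon^{-1/50},2\varepsilon^{-1/50}]$, so that $\sqrt\varepsilon\lesssim N^{-25}$. Set
$$r_1=\varepsilon N,\quad r_2=\varepsilon N^2,\quad r_3=\varepsilon N^9,\qquad Y_i=K_{r_i}f_0,\quad\tilde Y_i=K_{r_i}\tilde f_0 .$$
Define four linear operators by
$$\begin{aligned}\mathcal T_1w&=f_1K_{r_1}'(f_1w),&\mathcal T_2w&=-f_1K_{r_1}'(\tilde f_1w),\\ \mathcal T_3w&=2f_2Y_1'w,&\mathcal T_4w&=AK_{r_2}'(\tilde f_1w)-2\lambda_\varepsilon\tilde Y_1'w .\end{aligned}$$

Each $\mathcal T_i1$ is a local field of size $N^4$, and
$$\mathbf E\,\mathcal T_i1=0.\tag{6.1}$$
Indeed, $\mathcal T_i1$ is a sum of terms $UK_r'V$, where $U,V$ are polynomials in $(\psi,\tilde\psi)$. By Wick's formula and Lemma 3.2, $\mathbf EU(z)V(0)$ is even in $x$, whereas $K_r'$ is odd.

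Finally, set
$$W=(\mathcal T_1+\mathcal T_3)Y_3'+(\mathcal T_2+\mathcal T_4)\tilde Y_3'-f_2(Y_1')^2+\lambda_\varepsilon(\tilde Y_1')^2,\qquad c_{\varepsilon,N}=\mathbf EW .$$
The field $W$ is local of size $N^{22}$.

### 6.2 The corrector

Consider the bounds (5.4)–(5.7) with $r=r_1$, and those of Lemma 5.3 for $f_2$, the $\mathcal T_i1$ and $W$. Let $\Omega_{\varepsilon,N}$ be the event on which all these $\prec$ bounds hold as inequalities with the factor $M^{1/4m}$. Then $\mathbf P(\Omega_{\varepsilon,N})\to1$.

On this event, (3.7) satisfies the hypotheses of Proposition 4.3 on $[0,T]$. So does (3.6), for as long as $[u(t)]_\eta\le M$. We write $\mathcal O(a)$ for a function whose supremum is $\preceq a$, and
$$U\approx V\quad\text{if}\quad\|U-V\|_-\preceq N^{-1/2}.$$

**Proposition 6.1.** *Let $t_0\in(0,1)$ satisfy $1/t_0\preceq1$. On $\Omega_{\varepsilon,N}$, there is a function $\phi$ on $[t_0,T]\times S^1$ with $\phi,\phi'=\mathcal O(N^{-1/2})$ and*
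$$R-L\phi+f_1\phi'\approx c_{\varepsilon,N}.$$

*Proof.* Since $r_3^2\ll t_0$, only the values of $\tilde u$ on $[t_0/2,T]$ will be used. There, Proposition 4.3 gives $\|b\|_\infty+[b]_{1/2}\preceq1$. By (3.7) and Lemma 4.1,
$$L\tilde u=\tilde f_1\tilde v+\mathcal O(1),\qquad\|L\tilde u\|_-\preceq1 .$$
Apply (3.2) to $Y$ and $\tilde u$, differentiate, and use (4.2). This gives
$$w=Y_i'+S_{r_i}w+\mathcal O(r_i^{1/2})\qquad\text{for }w\in\{Y',v\},\tag{6.2}$$
and the same with tildes. In particular, $Y_i',\tilde Y_i'=\mathcal O(1)$.

*Step 1: the corrector.* Set
$$\Theta=K_{r_1}A,\qquad b_2=S_{r_2}b,\qquad\phi=K_{r_1}B+\Theta b_2 .$$
By (4.2),
$$\Theta=\mathcal O(r_1^{3/2}),\quad\Theta'=\mathcal O(r_1^{1/2}),\quad b_2'=\mathcal O(r_2^{-1/2}),\quad Lb_2=S_{r_2}'L\tilde u=\mathcal O(r_2^{-3/2}).$$
The function $K_{r_1}B$ satisfies the same bounds as $\Theta$, so $\phi,\phi'=\mathcal O(r_1^{1/2})$. We also have $\|b_2\|_\infty+[b_2]_{1/2}\preceq1$ and $r_1/r_2=1/N$. Hence (3.2), (5.6) and Lemma 4.1 give
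$$L\phi=B-S_{r_1}B+(A-S_{r_1}A)b_2-2\Theta'b_2'+\Theta Lb_2\approx B+Ab_2 .$$
The part of $Ab$ that is left over is
$$A(b-b_2)=AK_{r_2}'L\tilde u=AK_{r_2}'(\tilde f_1\tilde v)+\mathcal O(\sqrt\varepsilon N^2).$$

Next, $f_1\Theta'=(\mathcal T_1+\mathcal T_2)1$, so $\|f_1\Theta'b_2\|_-\preceq\sqrt\varepsilon N^4$ by (6.1) and Lemmas 5.3 and 4.1. Also $f_1\Theta b_2'=\mathcal O(\sqrt{\varepsilon N})$. Therefore
$$f_1\phi'\approx f_1K_{r_1}'B=\mathcal T_1Y'+\mathcal T_2\tilde Y' .$$

*Step 2: the quadratic terms.* By (6.2),
$$v^2=(S_{r_1}v)^2+2Y_1'v-(Y_1')^2+\mathcal O(r_1^{1/2}),$$
and the same holds with tildes. We have $\|f_2-\lambda_\varepsilon\|_-\preceq\sqrt\varepsilon$ by Lemma 5.3, and $[(S_{r_1}v)^2]_{1/2}\preceq r_1^{-1/2}$ by (4.3). Lemma 4.1 and then (5.6) give
$$f_2(S_{r_1}v)^2\approx\lambda_\varepsilon(S_{r_1}v)^2\approx\lambda_\varepsilon(S_{r_1}\tilde v)^2 .$$
Combining this with Step 1, we obtain
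$$R-L\phi+f_1\phi'\approx\mathcal T_1Y'+\mathcal T_2\tilde Y'+\mathcal T_3v+\mathcal T_4\tilde v-f_2(Y_1')^2+\lambda_\varepsilon(\tilde Y_1')^2 .\tag{6.3}$$

*Step 3: localisation.* Let $\mathcal T_iw$ be one of the first four terms on the right of (6.3), and split $w$ by (6.2) at scale $r_3$. The norm of $\mathcal T_i$ on $L^\infty$ is $\preceq N^2$, so the error in (6.2) contributes $\mathcal O(N^2r_3^{1/2})\approx0$.

For the slowly varying part, (4.3) and $\int|K_r'(y)||y|\,dy\lesssim r^2$ give
$$\mathcal T_i(S_{r_3}w)=(\mathcal T_i1)\,S_{r_3}w+\mathcal O\big(r_2^2/(\varepsilon r_3)\big).$$
The last error is $\mathcal O(N^{-5})$. By (6.1), (4.3) and Lemmas 5.3 and 4.1,
$$\|(\mathcal T_i1)\,S_{r_3}w\|_-\preceq\sqrt\varepsilon\,N^4r_3^{-1/2}=N^{-1/2}.$$
We may therefore replace $Y',v$ by $Y_3'$, and $\tilde Y',\tilde v$ by $\tilde Y_3'$, in (6.3). The result is $W$, and $\|W-\mathbf EW\|_-\preceq\sqrt\varepsilon N^{22}\lesssim N^{-3}$. ∎

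## 7 Main convergence results

### 7.1 Comparison of the remainders

**Proposition 7.1.** *On $\Omega_{\varepsilon,N}$, one has $\|u-\tilde u-c_{\varepsilon,N}t\|_\eta\lesssim\varepsilon^\kappa$ and $\|u'\|_\infty\preceq\varepsilon^{\eta-1}$.*

*Proof.* Let $T_*$ be the first time at which $[u(t)]_\eta=M$, or $T$ if there is none. Since $u(0)=\tilde u(0)$, Proposition 4.3 gives
$$\|u-\tilde u\|_{1/2}\le M^{C_1}\quad\text{on }[0,T_*],\tag{7.1}$$
with $C_1=C_1(m,\eta)$. Define $t_0$ by $M^{C_1}t_0^{(1-2\eta)/4}=M^{-1}$, so that $1/t_0\preceq1$. Up to time $t_0\wedge T_*$, (7.1) gives $|u-\tilde u|\le M^{C_1}t_0^{1/4}$.

Suppose that $T_*>t_0$. On $[t_0,T_*]$ we have $u',\tilde u'=\mathcal O(1)$. Subtracting (3.7) from (3.6) and using (5.5), we find
$$L(u-\tilde u)=(f_1+g)(u-\tilde u)'+R+\mathcal O(\varepsilon^\beta),\qquad g=f_2(2Y'+u'+\tilde u')=\mathcal O(1).$$
Thus $d=u-\tilde u-\phi-c_{\varepsilon,N}(t-t_0)$ solves
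$$Ld=(f_1+g)d'+(R-L\phi+f_1\phi'-c_{\varepsilon,N})+g\phi'+\mathcal O(\varepsilon^\beta).$$
Propositions 6.1 and 4.2 give $\|d\|_\infty-\|d(t_0)\|_\infty\preceq N^{-1/2}+\varepsilon^\beta$. Since $\kappa$ is small, we obtain, whether or not $T_*>t_0$,
$$|u-\tilde u-c_{\varepsilon,N}(t-t_0)_+|\le2M^{C_1}t_0^{1/4}\quad\text{on }[0,T_*].\tag{7.2}$$

Now use $[w]_\eta\lesssim\|w\|_\infty^{1-2\eta}[w]_{1/2}^{2\eta}$. Spatial seminorms do not see the constant, so (7.1) and (7.2) give $[u-\tilde u]_\eta\lesssim M^{-1}$. Hence $[u]_\eta<M$ on $[0,T_*]$, and $T_*=T$. The bound on $u'$ follows from Proposition 4.3.

At $t=T$, (7.1) and (7.2) show that $|c_{\varepsilon,N}|\lesssim M^{C_1}$. The function $u-\tilde u-c_{\varepsilon,N}t$ therefore has supremum $\lesssim M^{C_1}t_0^{1/4}$ and $\mathcal C^{1/2}$ norm $\lesssim M^{C_1}$. The same interpolation, now in space-time, concludes the proof. ∎

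**Lemma 7.2.** *As $\varepsilon\to0$, $c_{\varepsilon,N}$ converges to a constant $c$ that depends only on $F$ and $\rho$.*

*Proof.* As a local field, $W$ is cubic in $\lambda_\varepsilon$ and the coefficients of $F_\varepsilon$, and its measures otherwise depend only on $N$. Compute $\mathbf EW$ by Wick's formula. Replace each covariance by its limit (3.4), and $\lambda_\varepsilon$ by $\frac12\int F_\varepsilon''d\mu_0$. This gives
$$|c_{\varepsilon,N}-c_N(F_\varepsilon)|\lesssim\varepsilon N^{22}\lesssim\sqrt\varepsilon,$$
where $c_N$ is a cubic form on $\mathcal P_m$ that depends only on $N$ and $\rho$.

Fix $Q\in\mathcal P_m$, and consider (3.1) with $F_\varepsilon=Q$, $e_\varepsilon=0$ and zero initial condition. Take $N=\varepsilon^{-1/50}$ and any choice of $\bar N=\bar N(\varepsilon)\in[N,2N]$. For small $\varepsilon$, the events $\Omega_{\varepsilon,N}$ and $\Omega_{\varepsilon,\bar N}$ intersect. On their intersection, Proposition 7.1 applies with both constants to the same function $u-\tilde u$. Hence
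$$\sup_{N\le\bar N\le2N}|c_N(Q)-c_{\bar N}(Q)|\lesssim\varepsilon^\kappa=N^{-50\kappa}$$
for all large $N$. Summing over dyadic scales shows that $c_N(Q)$ converges as $N\to\infty$.

Pointwise convergence of cubic forms on a finite-dimensional space is locally uniform. So $c_N(F_\varepsilon)$ converges to $c=\lim_Nc_N(F)$. ∎

### 7.2 Weak asymmetry regime

*Proof of Theorems 3.1 and 1.2.* By the definitions of $u$ and $\tilde h$,
$$\begin{aligned}h-(\varepsilon^{-1}\hat\lambda_\varepsilon+c)t-\tilde h={}&(X-\tilde X)+(Y-\tilde Y)+(u-\tilde u-ct)\\&+\Big(\frac{\mathbf EF_\varepsilon(\psi)-\hat\lambda_\varepsilon}\varepsilon+\frac{\lambda_\varepsilon}{4\pi}\Big)t .\end{aligned}$$
The first two terms tend to zero in probability in $\mathcal C^\eta$, by Sections 3.2 and 5.2. So does the third, by Proposition 7.1 and Lemma 7.2. The last coefficient tends to zero by (3.5), because the derivative of the Gaussian mean of $F_\varepsilon$ with respect to the variance is the mean of $\frac12F_\varepsilon''$. The convergence now follows from (5.7).

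Since $\kappa$ can be arbitrarily small, Proposition 7.1 and (5.4) also give $\|h'\|_\infty\prec\varepsilon^{\eta-1}$. Theorem 1.2 is the case $F_\varepsilon=F$, $e_\varepsilon=0$. ∎

### 7.3 Intermediate disorder regime

*Proof of Theorem 1.1.* With $\delta=\varepsilon^{1/(4p-2)}$, the nonlinearity is $\varepsilon^{-1}\delta^{-2p}F(\delta\sqrt\varepsilon h')$. On $[-1,1]$ we can write $F(a)=\sum_{k=p}^{3p-1}a_ka^{2k}+\Phi(a)$, where $\Phi$ is Lipschitz, compactly supported, and satisfies $|\Phi(a)|\lesssim a^{6p}$. Set
$$F_\varepsilon(a)=\sum_{k=p}^{3p-1}a_k\delta^{2(k-p)}a^{2k},\qquad e_\varepsilon(a)=\varepsilon^{-1}\delta^{-2p}\Phi(\delta a).$$
Then $F_\varepsilon(a)\to a_pa^{2p}$ and $|e_\varepsilon(a)|\lesssim\delta^2a^{6p}$, so Theorem 3.1 applies with $m=3p$. The Gaussian moments $\int a^{2k}d\mu_0=C_0^k(2k)!/(2^kk!)$ give the stated value of $\lambda$, and $\varepsilon^{-1}\hat\lambda_\varepsilon=C_\varepsilon$.

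Finally, the solution $h$ of (3.1) satisfies
$$\delta\sqrt\varepsilon\,\|h'\|_\infty\prec\varepsilon^{\frac1{4p-2}-\frac1{12p}},$$
and the exponent is positive. With probability tending to one, the argument of $F$ thus stays in $[-1,1]$, and then $h=h_\varepsilon$ on $[0,T]$ by uniqueness. ∎

## Appendix A The spatially mollified equation

*Proof of Proposition 3.3.* Write $\tilde\xi_\varepsilon=\varrho_\varepsilon*_x\xi$, and include $\varepsilon=0$ by setting $\tilde\xi_0=\xi$ and $\lambda_0=\lambda$. For deterministic $g\in\mathcal C(S^1)$, let $Z_\varepsilon^g$ solve the Itô equation
$$Z_\varepsilon^g=Pg+\lambda_\varepsilon I_\varepsilon g,\qquad I_\varepsilon g(t,x)=\int_0^t\!\!\int P_{t-s}(x-w)Z_\varepsilon^g(s,w)\,\tilde\xi_\varepsilon(ds,dw).$$
Set $V_\varepsilon=(e^{\lambda_\varepsilon\tilde h}-1)/\lambda_\varepsilon$, read as $\tilde h$ if $\lambda_\varepsilon=0$. For deterministic $\tilde h(0)$, Itô's formula applied to (3.8) gives
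$$V_\varepsilon=PV_\varepsilon(0)+I_\varepsilon e^{\lambda_\varepsilon\tilde h(0)}.\tag{A.1}$$

*Step 1: a bound that is uniform in the initial condition.* For $q\ge2$ and adapted $\Phi$, the Burkholder–Davis–Gundy and Minkowski inequalities give, uniformly in $\varepsilon$,
$$\Big\|\iint\Phi\,d\tilde\xi_\varepsilon\Big\|_{L^q(\Omega)}^2\lesssim\iint\|\Phi\|_{L^q(\Omega)}^2 .$$
At time $s$, a Brownian bridge of duration $t$ on $S^1$ has as its density a mixture of periodised Gaussians of variance $2s(t-s)/t$. Hence
$$\int P_{t-s}(x-w)^2P_s(w-y)^2dw\lesssim\big(s^{-1/2}+(t-s)^{-1/2}\big)P_t(x-y)^2 .$$
By Picard iteration with these two bounds, the solution $Z_\varepsilon(t,x;y)$ started from $\delta_y$ satisfies $\|Z_\varepsilon(t,x;y)\|_{L^q(\Omega)}\lesssim P_t(x-y)$. For $0<\alpha<\frac14$, the same bound then holds for
$$U(t,x;y)=\int_0^t\!\!\int(t-s)^{-\alpha}P_{t-s}(x-w)Z_\varepsilon(s,w;y)\,\tilde\xi_\varepsilon(ds,dw).$$
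So $\int|U(\cdot\,;y)|\,dy$ is bounded in $L^q(\Omega\times[0,T]\times S^1)$.

The stochastic Fubini theorem gives the factorisation formula of [DKZ87]:
$$I_\varepsilon g(t)=\frac{\sin\pi\alpha}\pi\int_0^t(t-s)^{\alpha-1}P_{t-s}\Big(\int U(s,\cdot\,;y)g(y)\,dy\Big)ds .$$
By Hölder's inequality, convolution with $t^{\alpha-1}P_t$ maps $L^q([0,T]\times S^1)$ into $\mathcal C^\theta$ for $\theta<2\alpha-3/q$. Choose the parameters so that $\theta>\eta$. Then $I_\varepsilon$ is a random linear operator from $\mathcal C(S^1)$ to $\mathcal C^\theta$, and its norm is bounded in probability, uniformly in $\varepsilon\ge0$.

By the maximum principle, $\tilde h$ depends continuously on $\tilde h(0)$ in the supremum norm. So (A.1) extends from a countable dense set to all initial conditions simultaneously. In the same way, $I_0$ defines the solution of (1.1) for every random $h_0$. It agrees with the Itô solution when $h_0$ is nonanticipating.

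*Step 2: convergence.* Fix a deterministic $g$, and set $\Phi_z=P(z-\cdot)Z_0^g$. Then
$$(I_\varepsilon g-I_0g)(z)=\iint P(z-\cdot)(Z_\varepsilon^g-Z_0^g)\,d\tilde\xi_\varepsilon+\iint(\varrho_\varepsilon*_x\Phi_z-\Phi_z)\,d\xi .$$
The map $z\mapsto\Phi_z$ is continuous into $L^2(\Omega\times[0,T]\times S^1)$, so the last term tends to zero in $L^2(\Omega)$, uniformly in $z$. Gronwall's lemma gives $I_\varepsilon g(z)\to I_0g(z)$ in $L^2(\Omega)$.

By Step 1 and the compactness of $\mathcal C^\theta\subset\mathcal C^\eta$, the convergence holds in probability in $\mathcal C^\eta$. By Step 1 and separability, it extends to random $g_\varepsilon\to g$ in $\mathcal C(S^1)$. Hence (A.1) shows that $V_\varepsilon\to V_0$ in probability in $\mathcal C^\eta$. Here $1+\lambda V_0$ is the solution $Z$ of (1.1), and $V_0=h^{(0)}_{\rm HC}$ if $\lambda=0$.

The comparison principle passes to the limit, so $Z\ge(\min e^{\lambda h_0})Z_0^1>0$ by Mueller's theorem. The function $(\lambda,V)\mapsto\lambda^{-1}\log(1+\lambda V)$ is smooth on $\{1+\lambda V>0\}$, including at $\lambda=0$. Applying it to $(\lambda_\varepsilon,V_\varepsilon)$ proves the claim. ∎
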